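\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[Destroying progressions without character sums]{Destroying arithmetic
progressions in elementary $p$-groups without character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A permutation of an abelian group is called AP-destroying if it carries no
nonconstant 3-term arithmetic progression to an arithmetic progression.
Elkies and Swaminathan showed that $(\ZZ/p\ZZ)^k$ has such a permutation
exactly when $p^k$ is odd and greater than $7$. Their proof combines a long
case analysis, Hasse's bound for elliptic curves, and a computer search over
the primes below $1307$. We give a short proof that uses none of these. For
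$k>1$ there is an explicit formula. For $k=1$ we build permutations of
intervals of integers by induction, using only congruences modulo $3$ and
starting from five short lists that can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By an \emph{AP} in an abelian group $G$ we mean a triple $(a,b,c)$ with
$b-a=c-b\neq 0$. A permutation $\pi$ of a set $S\subseteq G$ \emph{preserves}
an AP $(a,b,c)$ in $S$ if $(\pi(a),\pi(b),\pi(c))$ is again an AP, and $\pi$
is \emph{AP-destroying} if it preserves none.

Hegarty~\cite{H} asked which groups have AP-destroying permutations. He
answered the question for infinite groups, and conjectured that $\ZZ/n\ZZ$ has
one unless $n\in\{2,3,5,7\}$. Hegarty and Martinsson~\cite{HM} confirmed this
for all $n$ beyond roughly $1.4\times10^{14}$, and for primes
$n\equiv3\pmod 8$ other than $3$. Elkies and Swaminathan~\cite{ES} then
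settled the case of elementary $p$-groups:

\begin{theorem}[Elkies--Swaminathan]\label{thm:main}
For $p$ prime and $k\geq1$, the group $(\ZZ/p\ZZ)^k$ has an AP-destroying
permutation if and only if $p\neq2$ and $p^k\notin\{3,5,7\}$.
\end{theorem}

Their proof starts from the map $x\mapsto1/x$ on a finite field and repairs it
by transpositions. The transpositions must satisfy several quadratic residue
conditions and avoid dozens of exceptional values. Hasse's bound supplies them
once $p^k\geq1307$, and the proof is finished by computer. Sawhney and
Stoner~\cite{SS} later proved all of Hegarty's conjecture by extending this
method, quoting Theorem~\ref{thm:main} for the prime case.

The purpose of this paper is to give an elementary proof of
Theorem~\ref{thm:main} that depends on no earlier result. The main point
(Lemma~\ref{lem:wrap}) is that an AP-destroying permutation $\pi$ of $n$
consecutive \emph{integers}, where $3\nmid n$, remains AP-destroying modulo
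$n$ provided that $3\mid x+\pi(x)$ and $|\pi(x)-x|<n/2$ for all $x$. Unlike
the problem modulo $p$, this problem about integers lends itself to induction.

\begin{remark}
Several ingredients have precedents. AP-destroying permutations of the natural
numbers and of finite intervals, without our two side conditions, are due to
Sidorenko~\cite{Si} and Hegarty~\cite[Proposition~2.3]{H}. The plan of passing
from intervals to cyclic groups by excluding a few possible error terms comes
from~\cite{HM}, where it is carried out with a ``master permutation'' of about
$10^7$ elements. Lemma~\ref{lem:wrap} takes the place of that permutation.
Residues modulo $3$ are used to separate progressions in the treatment of
$\ZZ/3p\ZZ$ in~\cite{SS}. Our formula for $k>1$ combines the classical fact
that a parabola contains no AP, also exploited in~\cite{HM}, with the
triangular bijections familiar from Feistel ciphers.
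\end{remark}

We treat $k>1$ in Section~\ref{sec:higher}. The case $k=1$ is reduced to a
statement about integers in Section~\ref{sec:wrap}, and the inductive step for
that statement is in Section~\ref{sec:step}. Section~\ref{sec:rest} gives the
base of the induction and rules out the groups of order $3$, $5$ and $7$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

When $p=2$, the APs are the triples $(a,b,a)$ with $a\neq b$, and every
permutation preserves all of them. From now on $p$ is odd.

\subsection{The Case $k>1$}\label{sec:higher}

Define two maps from $(\ZZ/p\ZZ)^k$ to itself by
\begin{align*}
f(x)&=(x_1,\ x_2+x_1^2,\ \dots,\ x_k+x_{k-1}^2),\\
g(x)&=(x_1+x_k^2,\ x_2,\ \dots,\ x_k).
\end{align*}
Both are bijections, since the coordinates of $x$ can be recovered one at a
time (for $g$, this uses $k>1$). We claim that $g\circ f^{-1}$ is
AP-destroying. If not, there are $u,v,w$ with $u\neq v$ such that
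$\Delta f=\Delta g=0$, where $\Delta h$ stands for $h(u)-2h(v)+h(w)$. Each
function $x_i$ is a coordinate of $f$ or of $g$, and each function $x_i^2$ is,
up to sign, a coordinate of $f-g$. Hence $\Delta x_i=\Delta(x_i^2)=0$ for all
$i$. The first equation gives $w_i=2v_i-u_i$, and the second then reads
$2(u_i-v_i)^2=0$. So $u=v$, a contradiction.

\subsection{Destroying APs Modulo $n$}\label{sec:wrap}

Write $[a,b]$ for the interval of integers $\{a,a+1,\dots,b\}$. For a
permutation $\pi$ of an interval, put
\[
\|\pi\|=\max_x|\pi(x)-x|,\qquad
\Sigma(\pi)=\{(x+\pi(x))\bmod 3\}\subseteq\ZZ/3\ZZ,
\]
where $x$ runs over the interval. APs in an interval are always taken in the
group $\ZZ$.

\begin{lemma}\label{lem:wrap}
Let $\pi$ be an AP-destroying permutation of an interval $I$ of $n$ integers,
where $3\nmid n$. If $\Sigma(\pi)=\{0\}$ and $\|\pi\|<n/2$, then the
permutation of $\ZZ/n\ZZ$ induced by $\pi$ is AP-destroying.
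\end{lemma}

\begin{proof}
Otherwise there are $a,b,c\in I$ with $a\neq b$ such that $n$ divides both
\[
X=a-2b+c\qquad\text{and}\qquad Y=\pi(a)-2\pi(b)+\pi(c).
\]
Since $|X|,|Y|\leq2(n-1)$, we have $X,Y\in\{0,\pm n\}$. The sum $X+Y$ is
divisible by $3$, hence by $3n$, and so $Y=-X$. Therefore
$2|X|=|Y-X|\leq4\|\pi\|<2n$, which forces $X=Y=0$. Thus $\pi$ preserves an AP
of integers, contrary to hypothesis.
\end{proof}

Let $I_n=[0,n-1]$ if $n\equiv0,1\pmod3$, and let $I_n=[1,n]$ if
$n\equiv2\pmod3$. By Lemma~\ref{lem:wrap}, the following statement gives an
AP-destroying permutation of $\ZZ/p\ZZ$ for every prime $p\geq11$.

\begin{lemma}\label{lem:int}
For each $n\geq8$ there is an AP-destroying permutation $\pi_n$ of $I_n$ with
$\Sigma(\pi_n)=\{0\}$ and $\|\pi_n\|\leq\max(4,\frac n2-1)$.
\end{lemma}

\begin{remark}
Primality is not used. The two lemmas prove Hegarty's conjecture for every
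$n\geq10$ that is not a multiple of $3$.
\end{remark}

\subsection{Destroying APs of Integers}\label{sec:step}

We prove Lemma~\ref{lem:int} by induction on $n$, leaving the values
$8\leq n\leq28$ to Section~\ref{sec:rest}. Note that if $\pi$ preserves an AP,
then the values of $x+\pi(x)$ at its three terms are in arithmetic
progression. We combine this with the following observation:
\begin{equation}\label{eq:two}
\text{three integers in arithmetic progression never occupy exactly two
classes mod $3$.}
\end{equation}
The \emph{translate} of $\pi$ by $t$ is the permutation $x\mapsto t+\pi(x-t)$
of the translated interval. Translation adds $2t$ to $\Sigma(\pi)$, and it
affects neither $\|\pi\|$ nor the property of being AP-destroying.

Let $n\geq29$, write $n=3m+e$ with $e\in\{0,\pm1\}$, and put $\ell=m+e$. Then
\[
I_n=\{3j+1,\ 3j+2: j\in[0,m-1]\}\ \cup\ \{3j:j\in J\}
\]
for an interval $J$ of $\ell$ integers. Here $m\geq10$ and $\ell\geq9$, and
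both are at most $(n+2)/3$. Put $M=(n-4)/6\geq4$. By induction, $\pi_i$ exists
and satisfies $\|\pi_i\|\leq M$ whenever $8\leq i\leq(n+2)/3$. Every $\pi_i$
used below has $i$ in this range.

We first construct two AP-destroying permutations $\psi_1,\psi_2$ of
$[0,\ell-1]$ such that $\|\psi_1\|,\|\psi_2\|\leq M$ and the sets
$\Sigma(\psi_1),\Sigma(\psi_2)$ are disjoint.
\begin{enumerate}
\item[\textsf{(a)}] If $\ell\equiv0\pmod3$, let $\psi_1=\pi_\ell$, and let
$\psi_2$ be its reflection $x\mapsto\ell-1-\pi_\ell(\ell-1-x)$. The two sets
are $\{0\}$ and $\{1\}$.
\item[\textsf{(b)}] If $\ell\equiv1\pmod3$, so that $\ell\geq10$, let
$\psi_1=\pi_\ell$. Let $\psi_2$ exchange $0$ and $1$, and act on $[2,\ell-1]$
as the translate of $\pi_{\ell-2}$ by $1$. The two sets are $\{0\}$ and
$\{1,2\}$.
\item[\textsf{(c)}] If $\ell\equiv2\pmod3$, let $\psi_1$ be the translate of
$\pi_\ell$ by $-1$. Let $\psi_2$ fix $0$, and act on $[1,\ell-1]$ as the
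translate of $\pi_{\ell-1}$ by $1$. The two sets are $\{1\}$ and $\{0,2\}$.
\end{enumerate}
In \textsf{(b)} and \textsf{(c)}, the sum $x+\psi_2(x)$ has one residue modulo
$3$ on the first block and a different one on the second. By~\eqref{eq:two},
an AP preserved by $\psi_2$ would lie within one block, which is impossible.
So $\psi_2$ is indeed AP-destroying.

Now let $\phi$ be the translate of $\pi_m$ to $[0,m-1]$, and write
$\Sigma(\phi)=\{\sigma\}$. The translates of $\psi_1$ and $\psi_2$ to $J$
still have disjoint sets $\Sigma$, so one of them, say $\psi$, satisfies
$\sigma+1\notin\Sigma(\psi)$. Define a permutation of $I_n$ by
\begin{equation}\label{eq:step}
\pi_n(3j)=3\psi(j),\qquad
\pi_n(3j+1)=3\phi(j)+2,\qquad
\pi_n(3j+2)=3\phi(j)+1.
\end{equation}
Then $\Sigma(\pi_n)=\{0\}$ and $\|\pi_n\|\leq3M+1=\frac n2-1$.

An AP whose common difference is divisible by $3$ falls under just one of the
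formulas in~\eqref{eq:step}. It is not preserved, because $\phi$ and $\psi$
are AP-destroying. Any other AP has exactly one term divisible by $3$. The
integer $(x+\pi_n(x))/3$ is congruent to $\sigma+1$ modulo $3$ at the other
two terms, but not at this one. By~\eqref{eq:two}, such an AP is not preserved
either. This completes the inductive step.

\subsection{Remaining Cases}\label{sec:rest}

To start the induction we use the following five permutations.
\begin{center}
\scriptsize
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|*{28}{r}}
$x$&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20&21&22&23&24&25&26&27\\
\hline
$A$&0&2&1&6&8&7&3&5&4&9&11&10&12\\
$B$&0&2&1&3&8&10&9&11&4&6&5&7&12&14&13&15\\
$C$&0&8&7&3&11&10&12&2&1&15&5&4&6&14&13&9&17&16&18\\
$D$&0&2&1&9&11&4&6&14&13&18&5&16&3&8&7&15&17&10&12&20&19&21\\
$E$&0&8&4&3&11&1&9&2&16&18&5&7&6&20&10&21&23&19&12&14&22&15&17&13&24&26&25&27
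\end{tabular}
\end{center}
Each row $\pi$ has $\Sigma(\pi)=\{0\}$. For the values of $n$ listed below, it
maps $I_n$ onto itself and satisfies $\|\pi\|\leq\max(4,\frac n2-1)$.
\begin{center}
\begin{tabular}{c|ccccc}
$\pi$&$A$&$B$&$C$&$D$&$E$\\ \hline
$n$&8--13&14--16&17--19&20--22&23--28\\
$\|\pi\|$&4&5&7&9&10
\end{tabular}
\end{center}
So it suffices to check that the five rows are AP-destroying.

The integers $(2x-\pi(x))/3$ and $(2\pi(x)-x)/3$ always lie in $\{0,1,3,4\}$
for $\pi=A$, and in $\{0,1,4,5\}$ for $\pi=B$. Neither set contains an AP, so
both integers would be constant along a preserved AP. This is impossible,
since together they determine $x$. (Row $B$ exchanges the digits $1$ and $2$
in base $4$, and is an instance of the product construction
in~\cite[Lemma~3.5]{H}.)

Rows $C$, $D$ and $E$ are checked by inspection. The ends $a<c$ of a preserved
AP must satisfy $a\equiv c$ and $\pi(a)\equiv\pi(c)\pmod2$. There are $39$,
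$62$ and $86$ such pairs respectively, and for none of them is the entry
midway between $\pi(a)$ and $\pi(c)$ in the row equal to their average. This
proves Lemma~\ref{lem:int}, and with it the existence half of
Theorem~\ref{thm:main}.

\medskip

Finally, suppose that $\pi$ is an AP-destroying permutation of $\ZZ/p\ZZ$ with
$p\in\{3,5,7\}$. We are free to compose $\pi$ on either side with affine
bijections. The graph of $\pi$ has three collinear points, by a standard
pigeonhole argument (see Cooper and Solymosi~\cite{CS}): its $\binom p2$ pairs
of points determine at most $p-1$ slopes, all nonzero, so at least $p/2$ pairs
have the same slope, and two of these pairs must overlap. We may therefore
assume that $\pi$ fixes three distinct points $0,1,z$. They cannot form an AP
in any order, so $z\notin\{-1,2,\frac12\}$. For $p=3$ and $p=5$ there is no
such $z$.

For $p=7$ we have $z=3$ or $z=5$. Conjugating by $x\mapsto x+1$ or
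$x\mapsto2-x$ respectively, we may assume that $\pi$ fixes $1$, $2$ and $4$.
The APs $(0,1,2)$, $(1,2,3)$, $(1,5,2)$ and $(2,4,6)$ show that $\pi$ permutes
$\{0,3,5,6\}$ without fixed points. Conjugating by multiplication by a power
of $2$, we may also assume that $\pi(0)=3$. The AP $(6,0,1)$ then excludes
$\pi(6)=5$, so $\pi(6)=0$, $\pi(5)=6$ and $\pi(3)=5$. But now $\pi$ sends the
AP $(0,3,6)$ to the AP $(3,5,0)$. This contradiction completes the proof of
Theorem~\ref{thm:main}.\qed

\end{document}
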